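\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\MBP}{\mathrm{MBP}}
\newcommand{\BPi}{\mathrm{MBP}^{iso}}
\newcommand{\HZ}{\mathrm{H}\mathbb{Z}}
\newcommand{\q}{/\!\!/}
\newcommand{\upi}{\underline{\pi}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
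\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\FSyn}{FSyn}
\DeclareMathOperator{\colim}{colim}

\title{\textsc{Isotropic unstable motivic homotopy groups of spheres}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Tanania identified the homotopy groups of the completed isotropic sphere spectrum with the cohomology of the Steenrod algebra. We show that this isomorphism is the limit of an unstable one. Over a flexible field of characteristic zero, we compute the isotropic homotopy groups of every simply connected motivic sphere of positive weight, in all bidegrees and with no completion. For $S^{2n,n}$ they form the $E_2$-page of the unstable Adams spectral sequence of the topological sphere $S^n$. The proof rests on a computation of unstable cohomology operations in the isotropic category, and on a vanishing theorem which makes Adams resolutions converge one weight at a time.
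\end{abstract}

\section{Introduction}

The $E_2$-page of the Adams spectral sequence is the limit of finer objects. The unstable Adams spectral sequence (see \cite{BC} and \cite{BK}) approximates the homotopy groups of a single sphere $S^n$ by the groups $\Ext^s_{\U}(\Sigma^n\F,\Sigma^t\F)$, taken in the category $\U$ of unstable modules over the Steenrod algebra $\A$. As $n$ grows these groups stabilise to $\Ext_{\A}(\F,\F)$. Before that, they record the sphere on which each stable class is born, together with many classes which do not survive suspension.

The stable groups also occur in algebraic geometry. Vishik introduced isotropic motivic categories, in which all varieties without points of odd degree are set to zero (see \cite{Vi1}). They are simplest over flexible fields, that is, fields of the form $k_0(t_1,t_2,\dots)$. Let $\X$ be the unit of the isotropic stable homotopy category. The main theorem of \cite{T1} says that over a flexible field of characteristic different from $2$
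\begin{equation}\label{tan}
\pi_{2t-s,t}(\X^{\wedge}_{\HZ/2})\cong \Ext^{s,t}_{\A}(\F,\F).
\end{equation}
Tanania later extended this to a description of cellular isotropic spectra by comodules (see \cite{T2}), and found a real analogue in terms of synthetic spectra (see \cite{T3}). Finite cellular isotropic spectra are studied further by Kumallagov in \cite{Ku}. Beyond cellular objects, Vishik proved that isotropic Chow groups are numerical Chow groups (see \cite{Vi2}). All of these results are stable. On the topological side, unstable synthetic categories with an algebraic special fibre have been constructed by Balderrama and Pstr\k{a}gowski in \cite{BP}.

The aim of this paper is to prove \eqref{tan} one sphere at a time. Anisotropic varieties can already be killed in pointed motivic spaces, and this defines isotropic homotopy groups $\pi^{iso}_{a,t}(X)$ of a space $X$ for $a\geq t\geq 0$. Over a flexible field of characteristic zero we obtain, for all $n,t\geq 1$ and $s\leq t$,
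\begin{align*}
\pi^{iso}_{2t-s,t}(S^{2n,n})&\cong \Ext^s_{\U}(\Sigma^n\F,\Sigma^t\F),\\
\pi^{iso}_{2t-s,t}(\Af^{n+1}\setminus 0)&\cong \Ext^{s-1}_{\U}(\Sigma^n\F,\Sigma^{t-1}\F)
\end{align*}
(see Theorem \ref{main}). There is no stable range and no completion. Letting $n$ tend to infinity gives back \eqref{tan} (see Corollary \ref{stable}).

These formulas are instances of two more general results. For a large class of spaces with Tate motive, the isotropic homotopy groups are the Bousfield--Kan $E_2$-page of the mod $2$ Chow ring (see Theorem \ref{even}). For every simply connected sphere $S^{a,b}$ with $b\geq 1$, they are the cohomology of an explicit algebraic complex (see Theorem \ref{all}). The condition $b\geq 1$ cannot be dropped, since in weight zero one finds the topological homotopy groups of spheres. We do not treat positive characteristic, or non-simply connected spheres other than $\Pj^1$ and $\Af^2\setminus 0$, and we make no claim about Toda brackets.

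Two difficulties are absent from the stable argument. The first is that isotropic localization does not commute with $\Omega^{\infty}$, so unstable operations cannot be read off from Voevodsky's work on Eilenberg--MacLane spaces \cite{Vo1}. We compute them from the description of $\Omega^{\infty}\MGL$ by finite syntomic schemes, due to Elmanto, Hoyois, Khan, Sosnilo and Yakerson \cite{E2}, by cutting moduli spaces with generic hypersurfaces in the manner of Vishik. This part is guided by the Wilson space hypothesis of Hopkins (see \cite{AFH}), of which we need a numerical and anisotropic variant. The second difficulty is convergence. We show that isotropic objects have no homotopy below their degree of effectivity, by a device modelled on Suslin's self-maps of simplices \cite{Su}. The Freudenthal theorem of Asok, Bachmann and Hopkins \cite{ABH} then turns this into a Whitehead theorem.\\

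\textbf{Outline.} Section 2 introduces isotropic spaces and their numerical homology. Section 3 contains the vanishing theorem and the Hurewicz and Whitehead theorems which follow from it. In Section 4 we compute unstable isotropic operations. In Section 5 we use them to realise algebraic resolutions by towers of spaces. Section 6 is devoted to the homotopy groups of spheres.\\

\textbf{Notation.} The following conventions hold in the whole paper.\\

\begin{tabular}{c|l}
$k$ & flexible field $k_0(t_1,t_2,\dots)$ of characteristic zero\\
$\SH^{S^1}(k)$, $\SH(k)$ & motivic $S^1$-spectra and motivic spectra\\
$\sigma^{\infty}$, $\omega^{\infty}$ & the stabilisation $\SH^{S^1}(k)\to\SH(k)$ and its right adjoint\\
$S^{a,b}$ & the sphere $S^{a-b}\wedge\Gm^{\wedge b}$\\
$\upi_i$, $\pi_{a,t}$ & homotopy sheaves and bigraded homotopy groups\\
$X\q G$ & homotopy orbits of a monoid $G$ acting on $X$\\
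$\A$ & mod 2 classical Steenrod algebra\\
$\U$, $\K$ & unstable $\A$-modules and connected unstable $\A$-algebras\\
$F(n)$, $U_n$ & free objects of $\U$ and $\K$ on a class of degree $n$\\
\end{tabular}\\

Thus $U_n=H^*(K(\F,n);\F)$. We work with $\infty$-categories. A space is a motivic space over $k$, and a presheaf on smooth varieties is regarded as a space through its motivic localization. Varieties are quasi-projective, and need not be connected.

\section{Isotropic motivic spaces}

In this section we set up the isotropic localization of spaces, and the homology theory with which we will study it.

A $k$-scheme of finite type is \emph{anisotropic} if all its closed points have even degree. A scheme mapping to an anisotropic one is anisotropic. By the moving lemma for zero-cycles, so is a smooth variety with a dense anisotropic open subset. Hence every smooth anisotropic variety maps to the disjoint union $Q$ of all smooth projective anisotropic varieties. The \v{C}ech object $\check C$ of $Q$ is the image of $Q\to *$ in Nisnevich sheaves. Let $\widetilde C$ be the cofibre of $\check C_+\to S^0$, so that $\X=\Sigma^{\infty}\widetilde C$ is the isotropic sphere spectrum of \cite{T1}.

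A pointed space, an $S^1$-spectrum or a motivic spectrum is \emph{isotropic} if its restriction to every smooth anisotropic variety is trivial. This property is stable under limits and colimits. For a pointed space $X$ we put
$$LX=\widetilde C\wedge X,\qquad \pi^{iso}_{a,t}(X)=\pi_{a,t}(LX)=[S^{a,t},LX].$$

\begin{prop}\label{loc}
The functor $L$ is the localization onto isotropic pointed spaces. It preserves colimits, finite products, connectivity, and fibre sequences with simply connected base.
\end{prop}
\begin{proof}
On pointed Nisnevich sheaves, $\widetilde C\wedge-$ collapses the stalks at which $\check C$ is non-empty and leaves the others unchanged. So it is a left exact localization onto the sheaves which are trivial over $Q$. The functor $L$ is its composite with motivic localization. The latter commutes with finite products and with smooth base change, and preserves connectivity and fibre sequences with simply connected base by \cite[Theorems 6.38 and 6.53]{Mo}.
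\end{proof}

We write $\Phi_t(Y)$ for the mapping space $\Map_*(\Gm^{\wedge t},Y)$. If $Y$ is connected, then so is $\Phi_t(Y)$, and
\begin{equation}\label{contr}
\pi_{i+t,t}(Y)=\pi_i\Phi_t(Y)\cong(\upi_iY)_{-t}(k),
\end{equation}
where $(-)_{-t}$ is the $t$-fold contraction (see \cite[Theorem 6.13]{Mo}).

Let $\mathcal N$ be the category of numerical Chow motives with $\F$-coefficients. The following is due to Vishik.

\begin{thm}\label{vis}
For a smooth projective variety $P$, the quotient of $\CH_*(P)$ by the image of $\CH_*(P\times Q)$ is the mod $2$ Chow group modulo numerical equivalence. The category $\mathcal N$ is semisimple.
\end{thm}
\begin{proof}
See \cite[Theorem 1.2 and Section 5]{Vi2}.
\end{proof}

Let $\D$ be the ind-completion of $K^b(\mathcal N)$. Each of its objects is a sum of shifts of simple motives. Taking the motive, then its weight complex, and then passing to numerical equivalence gives a colimit preserving functor
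$$h:\SH(k)\to\D,$$
which is symmetric monoidal by \cite{Ao}. For a space $X$ we write $h(X)=h(\Sigma^{\infty}X_+)$, with homology objects $h_i(X)$ and reduced version $\tilde h(X)$. We put $\one\{q\}=\tilde h(S^{2q,q})$. Since $h(Q)=0$, we have $h(\X)=\one$ and $h(LX)=h(X)$.

\begin{lem}\label{wt}
1) If $U$ is smooth and $U'\subset U$ is open, then $h_i(U)=0$ for $i>0$, and $h_0(U')\to h_0(U)$ is injective.

2) If $X$ is a colimit of presheaves represented by projective schemes, then $h_i(X)=0$ for $i<0$, and $h_0(X)$ is generated by the images of smooth projective varieties mapping to $X$.
\end{lem}
\begin{proof}
By homotopy purity, $U/U'$ is a finite extension of Thom spaces over smooth varieties, whose dimension is less than $\dim U$ if $U'$ is dense. Applying this to a smooth compactification of $U$ gives the vanishing in 1), by induction on the dimension. Then $\tilde h_1(U/U')=0$, which gives the injectivity.

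By resolution of singularities, a projective scheme has a hyperenvelope by smooth projective varieties. On smooth varieties this is a hypercover for the topology generated by Nisnevich covers and smooth blow-ups, and motives satisfy descent for this topology (see \cite{Vo3}). So 2) holds for projective schemes, and it is inherited by colimits.
\end{proof}

The \emph{level} of a simple effective motive $N$ is the largest $e$ for which $N\{-e\}$ is effective. An effective object $V$ of $\D$ splits naturally as $\bigoplus_{e\geq0}V\langle e\rangle$, according to the levels of its simple summands. We say that $V$ has level $\geq q$ if $V\langle e\rangle=0$ for $e<q$. Such lower bounds add under tensor products.

We call $V$ \emph{connective} if it has no negative homology, \emph{pure} if it is concentrated in degree $0$, and \emph{Tate} if it is a sum of objects $\one\{q\}[i]$. A Tate object is of \emph{finite type} if each $V\langle e\rangle$ is a finite sum. Tate objects are just complexes of graded $\F$-vector spaces, the grading being the level.

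\begin{lem}\label{bar}
Let $G$ be a group in spaces with $\tilde h(G)$ of level $\geq1$, acting on a space $X$. If $h(G)$ and $h(X\q G)$ are connective, or Tate, or Tate of finite type, in levels $\leq q$, then $h(X)$ has the same property in levels $\leq q$. If $h(BG)$ is Tate of finite type, then so is $h(G)$.
\end{lem}
\begin{proof}
The bar construction filters the fibre of $h(X)\to h(X\q G)$ with quotients $h(X)\otimes\tilde h(G)^{\otimes r}[r-1]$ for $r\geq1$. In level $e$, these vanish for $r>e$ and involve only the levels $<e$ of $h(X)$. The first claim follows by induction on $e$. For the second, use in the same way the filtration of the cofibre of $\tilde h(G)[1]\to\tilde h(BG)$ with quotients $\tilde h(G)^{\otimes r}[r]$ for $r\geq2$.
\end{proof}

\section{The isotropic Whitehead theorem}

Our goal in this section is to show that $h$ controls isotropic homotopy groups, weight by weight.

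An $S^1$-spectrum or a motivic spectrum is \emph{$q$-effective} if it lies in the localizing subcategory generated by the objects $\Gm^{\wedge q}\wedge U_+$ with $U$ smooth. A pointed space $X$ is $q$-effective if $\Sigma^{\infty}_{S^1}X$ is. In that case $\tilde h(X)$ has level $\geq q$. Let $\hat\Delta^m$ be the semilocalization of the algebraic simplex $\Delta^m$ at its vertices. We rely on the following results of Levine, of Asok, Bachmann and Hopkins, and of Bachmann.

\begin{thm}\label{known}
1) The functor $\omega^{\infty}$ preserves $q$-effective objects, and $\Omega^{1,1}$ sends $(q+1)$-effective $S^1$-spectra to $q$-effective ones. If $E$ is a $1$-effective $S^1$-spectrum, then $|E(\hat\Delta^{\bullet})|\simeq0$.

2) Let $X=S^{a,b}\wedge X'$ with $a-b\geq2$ and $b\geq2$. Then the fibre of $X\to\Omega^{2,1}\Sigma^{2,1}X$ is $2b$-effective and $(\min(2a-2b,a)-2)$-connected.

3) The functor $\sigma^{\infty}$ is conservative on bounded below $1$-effective $S^1$-spectra.
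\end{thm}
\begin{proof}
See \cite[Sections 7 and 9]{L} for 1), \cite[Theorem 1]{ABH} for 2), and \cite[Theorem 1.3 and Section 4]{B2} for 3).
\end{proof}

\begin{lem}\label{eff}
1) If $E$ is a $1$-connective $q$-effective $S^1$-spectrum, then $\Omega^{\infty}_{S^1}E$ is $q$-effective.

2) If a $q$-effective group $G$ acts on $X$, then the cofibre of $X\to X\q G$ is $q$-effective.

3) If $E$ is a $2$-effective $S^1$-spectrum and $\sigma^{\infty}E$ is $q$-effective, then $E$ is $q$-effective.
\end{lem}
\begin{proof}
An $S^1$-spectrum is right orthogonal to the $q$-effective ones exactly when the $q$-fold contractions of its homotopy sheaves vanish. This condition is stable under truncation, so the localization which kills $q$-effective objects preserves connectivity. For every $r$, the Goodwillie tower exhibits $\Sigma^{\infty}_{S^1}\Omega^{\infty}_{S^1}E$ as an extension of an $r$-connective object and the $q$-effective objects $(E^{\wedge i})_{h\Sigma_i}$ with $0<i<r$. Hence its localization vanishes, which proves 1). Part 2) follows from the bar filtration.

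For 3), let $E=\Sigma^{\infty}_{S^1}(\Gm^{\wedge e}\wedge U_+)$ with $e\geq2$. Applying Theorem \ref{known}.2 to the spaces $S^{e+m,e}\wedge U_+$ and letting $m$ grow, we see that the fibre of $E\to\Omega^{2,1}\Sigma^{2,1}E$ is $2e$-effective. By iteration and Theorem \ref{known}.1, so is the fibre of $E\to\omega^{\infty}\sigma^{\infty}E$. This extends by colimits to all $e$-effective $E$. If $\sigma^{\infty}E$ is $q$-effective, it follows that $E$ is $\min(2e,q)$-effective, and we repeat the argument.
\end{proof}

The next theorem is the reason why no completion will be needed. It has no global analogue, as the units of $k$ show.

\begin{thm}\label{van}
Let $E$ be an isotropic $S^1$-spectrum or motivic spectrum. If $E$ is $(t+1)$-effective, then $\pi_{*,t}(E)=0$. An isotropic motivic spectrum which is $q$-effective for all $q$ is zero.
\end{thm}
\begin{proof}
By Theorem \ref{known}.1 we may assume that $E$ is a $1$-effective $S^1$-spectrum and $t=0$. Any $x\in\pi_*E(k)$ then dies in some $N$-skeleton of $|E(\hat\Delta^{\bullet})|$. This skeleton is the colimit of the spectra $E(\hat\Delta^I)$ over the faces $\Delta^I$ of $\Delta^N$. So $x$ dies in $\colim_IE(U\cap\Delta^I)$ for some open $U\subset\Delta^N$ containing the vertices.

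Regard $\Delta^N$ as the complement of $\sum y_j=0$ in $\Pj^N$. Choose a form $f$ which vanishes on $\Pj^N\setminus U$ and at no vertex, so that every pure power $y_j^{\deg f}$ occurs in $f$. Write $k=k_1(u_0,\dots,u_N)$, with the $u_j$ independent variables and $f$ defined over $k_1$. Put
$$\phi(y_0:\dots:y_N)=(u_0y_0^2:\dots:u_Ny_N^2),\qquad D=\{f\circ\phi=0\}.$$
We claim that $D$ is anisotropic. Let $v$ be the lexicographic valuation of $k$ over $k_1$ with value group $\Z^{N+1}$. It extends with odd ramification index to any extension $k'/k$ of odd degree. The $v(u_j)$ then remain distinct modulo twice the value group. So, for $y\in\Pj^N(k')$, the non-zero elements $u_jy_j^2$ have distinct valuations. The pure power of the one of least valuation has smaller valuation than all other terms of $f(\phi(y))$. Hence $f(\phi(y))\neq0$, as claimed.

By homotopy purity, $\Delta^I/(\Delta^I\setminus D)$ is an extension of Thom spaces over anisotropic varieties. So $E(k)\to E(\Delta^I\setminus D)$ is an equivalence. The map $\phi$ preserves faces, and the poset of faces is contractible. Thus the composite
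$$E(k)\to\colim_IE(U\cap\Delta^I)\xrightarrow{\phi^*}\colim_IE(\Delta^I\setminus D)$$
is an equivalence, and $x=0$.

For the last claim, apply the first one to the smash products of $E$ with the Tate twists of duals of smooth projective varieties.
\end{proof}

We deduce a Hurewicz theorem.

\begin{prop}\label{hur}
Let $M$ be an isotropic motivic spectrum which is effective and bounded below.

1) If $h(M)$ has level $\geq q$, then $M$ is $q$-effective. If $h(M)=0$, then $M=0$.

2) If $h(M)$ is pure and Tate, then $M$ lies in the localizing subcategory generated by the spectra $\Sigma^{2q,q}\X$.
\end{prop}
\begin{proof}
The quotient of effective spectra by $1$-effective ones is the category of birational motives (see \cite{Vo2}, \cite{L} and \cite{KS}). There a smooth variety is isomorphic to its smooth compactifications, and smooth projective varieties are compact generators. For two of them, $\Hom(P,P'[i])$ is zero for $i>0$ and equals $\CH_0(P'_{k(P)})$ for $i=0$.

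The \v{C}ech filtration shows that $\Hom(P,\X\wedge P'_+[i])$ is zero for $i>0$, and that for $i=0$ it is the cokernel of $\CH_0((P'\times Q)_{k(P)})\to\CH_0(P'_{k(P)})$. A correspondence vanishes over the generic points of $P$ exactly when it factors through a $1$-effective Chow motive. So Theorem \ref{vis} identifies this cokernel with $\Hom(h(P)\langle0\rangle,h(P')\langle0\rangle)$.

Let $\overline M$ be the birational motive of $M$. A suspension of $M$ is very effective by \cite[Proposition 4]{B1}. Hence there is a $j$ with $\Hom(P[i],\overline M)=0$ for all $P$ and all $i<j$. For any such $j$, the object $\overline M$ is built from cells $\X\wedge P'_+[i]$ with $i\geq j$, and
\begin{equation}\label{hurew}
\Hom(P[j],\overline M)\cong\Hom(h(P)\langle0\rangle,h_j(M)),
\end{equation}
because both sides are the cokernel of the same map from $(j+1)$-cells to $j$-cells. So we may increase $j$ as long as $h_j(M)\langle0\rangle=0$. If $h(M)\langle0\rangle=0$, we conclude that $M$ is $1$-effective. Twisting and Theorem \ref{van} now give 1).

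In case 2) we may take $j=0$. The $1$-effective cover of $M$ is isotropic, since effective covers commute with smooth base change. Theorem \ref{van} and \eqref{hurew} then give $\pi_{0,0}(M)\cong\Hom(\one,h(M))$. So there is a map from a sum of copies of $\X$ to $M$ which is an isomorphism on $h(-)\langle0\rangle$. Its cofibre $M_1$ is $1$-effective by 1), and $h(M_1)$ is pure and Tate. Repeat this in each weight. The colimit of the resulting sequence $M\to M_1\to M_2\to\cdots$ vanishes by Theorem \ref{van}.
\end{proof}

We are ready for the main result of this section.

\begin{thm}\label{wh}
Let $f:X\to Y$ be a map of simply connected isotropic spaces. Suppose that its cofibre $C$ is $2$-effective and that $\tilde h(C)$ has level $\geq q+1$. Then $f$ is an isomorphism on $\pi_{*,t}$ for all $t\leq q$.
\end{thm}
\begin{proof}
By Proposition \ref{hur} and Lemma \ref{eff}.3, the space $C$ is $(q+1)$-effective. Put $C'=\Omega^{\infty}_{S^1}\Sigma^{\infty}_{S^1}C$, and let $f':X\to Y'$ be the lift of $f$ to the fibre $Y'$ of $Y\to C'$. By Theorem \ref{van}, $\Phi_t(C')$ is contractible for $t\leq q$. So $Y'\to Y$ is an isomorphism on $\pi_{*,t}$ for these $t$. Since $Y=Y'\q\Omega C'$, Lemma \ref{eff} shows that $Y'\to Y$, and hence $f'$, has $(q+1)$-effective cofibre.

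Suppose that $f$ is $r$-connected, where $r\geq1$. By the Blakers--Massey theorem, the map from $X$ to the fibre of $Y\to C$ is $(r+1)$-connected. By the simplicial Freudenthal theorem, $C\to C'$ is $(2r+1)$-connected. Both statements hold for sheaves, and pass to motivic localizations by \cite[Theorems 6.38 and 6.53]{Mo}, all bases being simply connected. So $f'$ is $(r+1)$-connected, and in particular $Y'$ is simply connected.

Thus we may replace $f$ by $f'$, and so make $f$ as highly connected as we like. The result follows from \eqref{contr}.
\end{proof}

\section{Unstable isotropic cohomology operations}

In the isotropic category, the role of the topological spectrum $\mathrm H\F$ is played by $\BPi=\X\wedge\MBP$. Here $\MBP$ is the $2$-primary motivic Brown--Peterson spectrum, which is a quotient module and a retract of $\MGL_{(2)}$. This is justified by a theorem of Tanania.

\begin{thm}\label{bp}
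We have $\pi_{**}(\BPi)\cong\F$, concentrated in bidegree $(0,0)$.
\end{thm}
\begin{proof}
See \cite{T2}.
\end{proof}

For $n\geq1$, put $K_n=\Omega^{\infty}\Sigma^{2n,n}\BPi$. For $s<n$, the space $\Omega^sK_n$ is isotropic, $(n-s-1)$-connected and $n$-effective, by Theorem \ref{known}.1 and Lemma \ref{eff}.1. The space $\Phi_t(K_n)$ is $K(\F,n)$ for $t=n$, and is contractible otherwise. Write $h^m(X)=\Hom(h(X),\one\{m\})$.

\begin{lem}\label{disc}
Let $X$ be a pointed space with $h(X)$ pure and Tate. Then $\Map_*(X,K_n)$ is the discrete set $h^n(X)$.
\end{lem}
\begin{proof}
The Thom class gives a map $h(\BPi)=h(\MBP)\to\one$, and so a natural transformation $[M,\Sigma^{2n,n}\BPi]\to\Hom(h(M),\one\{n\})$. By Theorem \ref{bp} it is bijective for $M=\Sigma^{a,b}\X$. By Proposition \ref{hur}.2 it is then bijective for all suspensions of $\X\wedge\Sigma^{\infty}X$.
\end{proof}

We will show that $h(K_n)$ is pure and Tate, with $h^*(K_n)\cong U_n$. The geometric input is the following form of Vishik's method of generic sections (see \cite{Vi1} and \cite{Vi2}).

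\begin{lem}\label{gen}
Let $T$ be a connected smooth projective variety, and $S\subset T$ a closed subscheme whose tangent spaces have dimension at most $e$, where $\dim T>2e+1$. Let $Z\to T$ be a projective morphism such that $Z_S$ is anisotropic. Then there is a smooth hypersurface $V\subset T$ containing $S$ such that $Z_V$ is anisotropic. If $S$ is smooth, we may also require that $h(S)\to h(V)$ and $h(S)\to h(T)$ have the same kernel.
\end{lem}
\begin{proof}
Fix a projective embedding of $T$, and a basis $f_1,\dots,f_N$ of the forms of a large even degree which vanish on $S$. Write $k=k_1(u_1,\dots,u_N)$, with the $u_i$ independent variables and all the data defined over $k_1$. Let $V$ be given by $\sum u_if_i=0$. It is smooth by Bertini's theorem in the form \cite{AK}.

Let $Z'\to T$ be any projective morphism defined over $k_1$. Then $Z'_V\setminus Z'_S$ is the generic fibre over $\Af^N_{k_1}$ of a vector bundle over $Z'\setminus Z'_S$. So $\CH_*(Z'_V)$ is generated by cycles on $Z'_S$ and by intersections of $V$ with cycles on $Z'$. For $Z'=Z$, all the zero-cycles so obtained have even degree, so $Z_V$ is anisotropic.

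Now let $S$ be smooth and take $Z'=T\times S$. Morphisms $h(V)\to h(S)$ are given by cycles of dimension $\dim V$ on $V\times S$, and there are none on $S\times S$. So every such morphism factors through $h(T)$. By semisimplicity, one of them is injective on the image of $h(S)$, and the two kernels agree.
\end{proof}

Taking for $Z=T$ a large projective space, we see that every projective anisotropic scheme maps to $Q$.

Let $Z\to U$ be finite and flat of positive degree, with $U$ smooth. Denote by $U^{an}\subset U$ the subsheaf of those $U'\to U$ for which, locally on $U'$, the scheme $Z_{U'}$ admits a map to $Q$. For a quasi-projective scheme $P$, let $\Res(P)\to U$ be the Weil restriction of $P\times Z$ along $Z\to U$. It is smooth if $P$ is. Then $U^{an}$ is the filtered union of the images of the maps $\Res(P)\to U$, where $P$ is smooth, projective and anisotropic. Each image is the realization of a \v{C}ech nerve of smooth $U$-schemes.

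\begin{prop}\label{sieve}
We have $\tilde h_i(U/U^{an})=0$ for $i>0$.
\end{prop}
\begin{proof}
We may assume that $U$ is connected. First, we show that $h_i(U^{an})$ is the union of the images of the $h_i(\Res(P))$. Let $\Gamma$ be the affine cone over $P$ and $\Gamma^{\circ}=\Gamma\setminus0$. Since line bundles on semilocal schemes are trivial, $\Res(\Gamma^{\circ})$ and $\Res(P)$ have the same image in $U$. Let $J_m\subset\Res(\Gamma^m)$ be the union of the $m$ open subschemes on which a given coordinate lies in $\Res(\Gamma^{\circ})$. Scaling contracts $\Res(\Gamma)$ over $U$. So, by Zariski descent, $J_m$ is motivically equivalent to the $m$-fold join of $\Res(\Gamma^{\circ})$ over $U$. The infinite join of a non-empty set is contractible, so $\colim_mJ_m$ is equivalent to the image of $\Res(P)$.

The projectivization of $\Gamma^m$ is covered by open subsets mapping to $P$. It is therefore anisotropic, and maps to a smooth projective anisotropic $P'$. Hence $J_m\to U^{an}$ factors through $\Res(P')$, which proves our claim. By Lemma \ref{wt}.1 it follows that $h_i(U^{an})=0$ for $i>0$.

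It remains to show that $h_0(U^{an})\to h_0(U)$ is injective. For this it suffices that the kernel of $h_0(\Res(P))\to h_0(U)$ dies in $h_0(U^{an})$. Let $P_1\to P$ be an affine Jouanolou torsor, embedded as a closed subvariety of $\Af^N$. Put $S=\Res(P_1)$ and $T=\Res(\Af^N)$. The maps $S\to\Res(P)$ and $T\to U$ are torsors under vector bundles, hence motivic equivalences. For large $N$ we have $\dim T>2\dim S+1$.

Choose a projective compactification $\overline{\Af}$ of $\Af^N$ in which the closure $\overline P_1$ of $P_1$ is smooth, and hence anisotropic. By flattening \cite{RG} and resolution of singularities, there is a smooth projective compactification $\overline T$ of $T$ with two properties. The closure $\overline S$ of $S$ is smooth, and $Z_T$ extends to a finite flat $\overline Z\to\overline T$ on which the tautological map $Z_T\to\Af^N$ extends to $\overline Z\to\overline{\Af}$. By flatness, $Z_S$ is dense in $\overline Z_{\overline S}$. So the image of $\overline Z_{\overline S}$ lies in $\overline P_1$, and $\overline Z_{\overline S}$ is anisotropic.

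Let $V\subset\overline T$ be the hypersurface given by Lemma \ref{gen}. The projective anisotropic scheme $\overline Z_V$ maps to $Q$, so $V\cap T\to U$ factors through $U^{an}$. The kernel of $h_0(S)\to h_0(T)$ dies in $h(\overline T)$, hence in $h(V)$. By Lemma \ref{wt}.1 it already dies in $h_0(V\cap T)$, and therefore in $h_0(U^{an})$.
\end{proof}

We apply this to the spaces
$$W_n=\Omega^{\infty}\Sigma^{2n,n}\MGL,\qquad W_n^{an}=\Omega^{\infty}\Sigma^{2n,n}(\MGL\wedge\check C_+).$$
For a smooth $Y$, let $\FSyn(Y)$ be the stack of finite syntomic schemes equipped with a map to $Y$. It is a commutative monoid under disjoint union.

\begin{thm}\label{fsyn}
The space $\Omega^{\infty}(\MGL\wedge Y_+)$ is the motivic localization of the group completion of $\FSyn(Y)$, naturally in $Y$. The functor $\Omega^{\infty}$ preserves sifted colimits of very effective spectra.
\end{thm}
\begin{proof}
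See \cite[Sections 3 and 4.1]{E2} and \cite[Section 3.5]{E1}.
\end{proof}

In particular, $\Omega^{\infty}(M/M')=\Omega^{\infty}M\q\Omega^{\infty}M'$ for a map $M'\to M$ of very effective spectra.

\begin{prop}\label{upper}
We have $h_i(W_n)=0$ and $\tilde h_i(W_n/W_n^{an})=0$ for $i>0$, where $W_n/W_n^{an}$ is the cofibre.
\end{prop}
\begin{proof}
Let $\FSyn(Y)^{an}\subset\FSyn(Y)$ consist of the schemes which locally map to $Q$. It is the realization of $\FSyn(Y\times Q^{\bullet+1})$. Consider the sheaves of monoids
$$\M=\FSyn(\Af^n)\q\FSyn(\Af^n\setminus0),\qquad\M^{an}=\FSyn(\Af^n)^{an}\q\FSyn(\Af^n\setminus0)^{an}.$$
Over a henselian local base, a section of either is represented by a map $g:Z\to\Af^n$ with $Z$ semilocal. For a suitable $v\in k^n$, the map $g+v$ misses the origin. Then $g+\lambda v$ is an $\Af^1$-homotopy from $g$ to the base point. So the motivic localizations of both monoids are connected, and need no group completion. By Theorem \ref{fsyn} they are $W_n$ and $W_n^{an}$.

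A finite scheme over a henselian local base is a disjoint union of local schemes. So a stalk of $\M$ is the groupoid of those $g:Z\to\Af^n$ which send all closed points to the origin. Filter $\M$ by the subsheaves $\M_d$ on which such a $Z$ has degree at most $d$. Let $F_d\subset\FSyn(\Af^n)$ be the part of degree $d\geq 1$. Let $F_d'\subset F_d$ be the open substack over which some point of the fibre of $Z$ is not sent to the origin. On stalks we see that
$$\M_d/\M_{d-1}\simeq F_d/F_d',\qquad\M_d^{an}/\M_{d-1}^{an}\simeq F_d^{an}/(F_d')^{an}.$$

The stack $F_d$ is the quotient of a smooth quasi-affine scheme by $GL_d$. By the Borel construction of \cite[Section 4.2]{MV}, it is motivically a filtered colimit of smooth varieties $T$, and this remains true after any base change. Stratify the complement of the preimage $T'$ of $F_d'$ by smooth varieties $U$. By homotopy purity, $\tilde h(T/T')$ is an extension of Tate twists of the objects $h(U)$. Apply purity also to the \v{C}ech nerves which define $T^{an}$. It shows that the cofibre of $\tilde h(T^{an}/(T')^{an})\to\tilde h(T/T')$ is an extension of Tate twists of the objects $\tilde h(U/U^{an})$. We conclude by Lemma \ref{wt}.1 and Proposition \ref{sieve}.
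\end{proof}

The opposite bound comes from symmetric powers. Put $Z_n=\Omega^{\infty}\Sigma^{2n,n}\HZ$. By \cite{Vo1}, the motive of $Z_n$ with $\F$-coefficients is a direct sum of shifted Tate motives.

\begin{prop}\label{lower}
The objects $h(W_n)$ and $h(W_n^{an})$ are connective, and $h(W_n)$ is Tate. Moreover, $h_0(Z_n)$ is generated by smooth projective varieties mapping to $Z_n$.
\end{prop}
\begin{proof}
Let $P$ be smooth and projective. In characteristic zero, effective finite correspondences to $P$ are represented by the monoid $N=\coprod_d\Sym^dP$ (see \cite{Vo1}). The space $\Omega^{\infty}(\HZ\wedge P_+)$ is its group completion $(N\times N)\q N$, to which Lemma \ref{wt}.2 applies. The conclusions of that lemma pass to retracts. Since $\Sigma^{2m,m}\HZ$ is a retract of $\HZ\wedge\Pj^m_+$, they hold for $\Omega^{\infty}$ of any finite sum of spectra $\Sigma^{2m,m}\HZ\wedge P_+$. In particular they hold for $Z_n$.

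Let $M_j=\Sigma^{2n,n}f_j\MGL\wedge P_+$, where $f_j$ is the $j$-effective cover. By \cite{Sp} and \cite{H}, the spectrum $\Sigma^{-2j,-j}f_j\MGL$ is very effective, and $M_j/M_{j+1}$ is a finite sum as above. The space $\Omega^{\infty}M_j$ is $(n+j)$-effective by Theorem \ref{known}.1 and Lemma \ref{eff}.1. For a fixed $q$, its reduced homology therefore vanishes in levels $\leq q$ when $j$ is large.

Lemma \ref{bar} and descending induction on $j$ now show that $h(\Omega^{\infty}M_0)$ is connective in levels $\leq q$, and Tate in these levels if $P$ is a point. As $q$ is arbitrary, this settles $W_n$. Finally, $W_n^{an}$ is a sifted colimit of spaces of the form $\Omega^{\infty}M_0$.
\end{proof}

To identify the resulting ring we need a known algebraic fact, whose proof we recall.

\begin{lem}\label{nil}
The degree $m$ part of $U_n$ is the set of all natural transformations $\Sym^n\to\Sym^m$, not necessarily additive, of functors on finite dimensional $\F$-vector spaces.
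\end{lem}
\begin{proof}
By \cite{HLS}, this says that $U_n$ is $\mathcal{N}il$-closed. The class of $\mathcal{N}il$-closed modules contains $F(n)$. It is stable under tensor products, extensions, increasing unions, and kernels of maps to reduced modules (see \cite{Sc}). Now $U_n$ has an increasing filtration whose quotients are the exterior powers of $F(n)$. The $r$-th of these is the kernel of the map from $F(n)^{\otimes r}$ to the reduced module $\bigoplus_iF(n)^{\otimes i-1}\otimes\Sym^2F(n)\otimes F(n)^{\otimes r-i-1}$.
\end{proof}

\begin{thm}\label{ops}
For $n\geq1$, the object $h(K_n)$ is pure and Tate, and $h^*(K_n)\cong U_n$. There is an infinite loop map $Z_n\to K_n$ which is surjective on $h_0$.
\end{thm}
\begin{proof}
By Propositions \ref{upper} and \ref{lower}, $h(W_n^{an})\to h(W_n)$ is an injection of pure Tate objects. It is thus an inclusion of connected graded Hopf algebras over $\F$. By the theorem of Milnor and Moore \cite{MM}, the larger one is free over the smaller. Hence
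$$h(\Omega^{\infty}\Sigma^{2n,n}(\X\wedge\MGL))=h(W_n\q W_n^{an})=h(W_n)\otimes_{h(W_n^{an})}\F$$
is pure and Tate, and is a quotient of $h(W_n)$. The ring spectrum $\X\wedge\MGL$ is $2$-local, since $2$ is the class of an anisotropic point. So $\BPi$ is a retract of it, and $h(K_n)$ is a pure Tate quotient of $h(W_n)$ as well.

By \cite{H}, the module $\HZ$ is obtained from $\MGL$ by attaching $\MGL$-cells of positive weight. By Theorem \ref{bp}, the map $\MGL\to\BPi$ therefore extends to $\HZ$. This gives the required map $Z_n\to K_n$.

Lemma \ref{disc} gives $[(\Pj^{\infty})^r,K_n]=\Sym^n(\F^r)$, and every linear map is induced by a map of products of projective spaces. So pull-back and Lemma \ref{nil} define a ring homomorphism
$$\epsilon:h^*(K_n)\to U_n.$$

Suppose that $\theta\in h^m(K_n)$ and $\epsilon(\theta)=0$. As the motive of $Z_n$ is a sum of shifted Tate motives, the restriction of $\theta$ to $Z_n$ comes from a class in $H^{2m,m}(Z_n;\F)$. This class is an operation $\CH^n\to\CH^m/2$ which vanishes on products of projective spaces. By a theorem of Vishik \cite[Theorem 5.1]{Vi3}, such an operation vanishes on all smooth varieties. So $\theta$ vanishes on $h_0(Z_n)$ by Proposition \ref{lower}, and $\theta=0$.

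Finally, $U_n$ is generated as a ring by the Steenrod operations $Sq^{i_1}\cdots Sq^{i_r}$ on its fundamental class. Apply the motivic operation $Sq^{2i_1}\cdots Sq^{2i_r}$ to the Thom class in $H^{0,0}(\MBP;\F)$. The result gives a class on $h(\BPi)$, and so a class in $h^*(K_n)$. On Chow rings of products of projective spaces, $Sq^{2i}$ acts as $Sq^i$ does on $\Sym^*(\F^r)$. So $\epsilon$ sends these classes to the generators, and is surjective.
\end{proof}

Call a connected pointed space $X$ \emph{even} if the module $\MGL\wedge\Sigma^{\infty}X$ is a sum of copies of $\Sigma^{2q,q}\MGL$ with $q\geq1$, finitely many for each $q$. Then $h(X)$ is pure and Tate, and $h^*(X)$ is the ring $\Ch^*(X)=H^{2*,*}(X;\F)$. We let $Sq^i$ act on it through the motivic operation $Sq^{2i}$.

\begin{cor}\label{free}
The rule $U_{n_1}\otimes\dots\otimes U_{n_r}\mapsto K_{n_1}\times\dots\times K_{n_r}$ extends to a fully faithful contravariant functor $K$ from finitely generated free algebras in $\K$ to pointed spaces, with $h^*(K(A))=A$. For an even space $X$, the ring $\Ch^*(X)$ belongs to $\K$, and naturally
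$$\Map_*(X,K(A))\simeq\Hom_{\K}(A,\Ch^*(X)).$$
\end{cor}
\begin{proof}
By Lemma \ref{disc}, Theorem \ref{ops} and the K\"unneth formula, all the mapping spaces involved are discrete and have the stated components. Maps between the spaces $K(A)$ are detected on products of projective spaces, where they compose as in $\K$. Every class in $\Ch^*(X)$ lifts to $\MBP$-cohomology. So the operations constructed in the proof of Theorem \ref{ops} act on $\Ch^*(X)$ as the motivic Steenrod squares.
\end{proof}

\section{The isotropic unstable Adams resolution}

We now use Corollary \ref{free} to turn algebraic resolutions into spaces.

Let us recall the algebra (see \cite{BK} and \cite{Mi}). For $R\in\K$, let $\G R$ be the free unstable algebra on the graded vector space $\overline R$ of elements of positive degree. For $t\geq1$, the comonad $\G$ gives a cochain complex
$$\Lambda_t(R)=\Hom_{\K}(\G^{\bullet+1}R,H^*(S^t)),\qquad E_2^{s,t}(R)=H^s\Lambda_t(R).$$
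We put $\Lambda_0(R)=0$. If $R$ is the cohomology of a topological space of finite type, this is the Bousfield--Kan $E_2$-page. If $R$ is a simplicial or cosimplicial object of $\K$, we use the same notation for the direct sum total complex. In it, the simplicial degree of $R$ counts positively and the cosimplicial degree negatively. For a simplicial $R$ and any cofibrant replacement $A\to R$, one has $E_2^{s,t}(R)=H^s\Hom_{\K}(A,H^*(S^t))$.

For a finite pointed simplicial set $T$, let $U_a\otimes T$ be the simplicial algebra which is free on the simplices of $T$ other than the base point, placed in degree $a$. For $s\geq1$, to attach a \emph{cell of type $(s,a)$} is to form a pushout along
$$U_a\otimes(\Delta[s-1]/\partial\Delta[s-1])\to U_a\otimes(\Delta[s]/\Lambda^0[s]).$$
For $s=0$ it is to tensor with $U_a$.

\begin{lem}\label{cells}
Let $c\geq1$. Let $R$ be a simplicial object of $\K$ such that each $\pi_i\overline R$ is of finite type and lies in degrees $\geq i+c$. Then there are simplicial algebras $\F=A^0\subset A^1\subset\cdots$ over $R$ with the following properties. The map $A^q\to R$ is a weak equivalence in degrees $\leq q$. The algebra $A^q$ is obtained by attaching to $A^{q-1}$ finitely many cells of types $(s,q)$ with $s\leq q-c$.
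\end{lem}
\begin{proof}
Suppose that $A^{q-1}$ is given. Its part of degree $q$ and simplicial dimension $m$ is spanned by products of Steenrod operations on degeneracies of cells, of types $(s_1,a_1),\dots,(s_r,a_r)$, say. Such a product is degenerate unless $m\leq\sum s_i$. As all $a_i<q$, either $r\geq2$ or an operation of positive degree occurs. In both cases $q\geq\sum s_i+c+1$.

So, in degree $q$, the normalized complex of $A^{q-1}$ lies in dimensions $\leq q-c-1$. The homology of the cone of $A^{q-1}\to R$ in degree $q$ is thus finite, and lies in dimensions $\leq q-c$. Attach one cell for each element of a basis.
\end{proof}

For a simplicial algebra $A$ whose terms are finitely generated and free, put $Y(A)=\Tot K(A)$. This is an isotropic space. For $t\geq1$ and each $m$, the space $\Phi_tK(A_m)$ is an Eilenberg--MacLane space in dimension $t$, with homotopy group $\Hom_{\K}(A_m,H^*(S^t))$. Hence, naturally in $A$,
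\begin{equation}\label{phi}
\Phi_tY(A)\simeq\Omega^{\infty}\big(\Hom_{\K}(A,H^*(S^t))[t]\big),\qquad\pi_{2t-s,t}Y(A)\cong H^s\Hom_{\K}(A,H^*(S^t)),
\end{equation}
while $\Phi_0Y(A)$ is contractible. This is the unstable counterpart of the collapse of the spectral sequence in \cite{T1}. The homology of $Y(A)$ is given by the next proposition, which is an analogue of Bousfield's convergence theorem \cite{Bo}. When $h(Y)$ is Tate of finite type, we write $C^*(Y)$ for its levelwise dual, a graded $E_{\infty}$-algebra over $\F$.

\begin{prop}\label{conv}
Let $A$ be built from finitely many cells of types $(s,a)$ with $a-s\geq c\geq1$. Then $Y(A)$ is $(c-1)$-connected, $h(Y(A))$ is Tate of finite type, and the canonical map $|A|\to C^*(Y(A))$ is an equivalence. If $A'$ is obtained from $A$ by attaching one more such cell, of degree $a$, then the cofibre of $Y(A')\to Y(A)$ is $a$-effective.
\end{prop}
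\begin{proof}
We use induction on the largest dimension $s$ of a cell, and then on the number of cells. Suppose that the first sentence holds for $A$, and let $A'$ be obtained by attaching a cell of type $(s,a)$. If $s=0$, then $Y(A')=Y(A)\times K_a$ and everything is clear.

Let $s\geq1$. We have $Y(U_a\otimes T)=K_a^T$, the space of pointed maps from $T$. The pushout which defines $A'$ is termwise along a free extension, so $K$ turns it into a pullback. We get a fibre sequence
$$Y(A')\to Y(A)\to\Omega^{s-1}K_a=BG,\qquad G=\Omega^sK_a.$$
The group $G$ is $(c-1)$-connected and $a$-effective, and $Y(A)=Y(A')\q G$. This gives the claims on connectivity and effectivity. By induction the proposition holds for $U_a\otimes S^{s-1}$, so $h(BG)$ is Tate of finite type. By Lemma \ref{bar}, so are $H=h(G)$ and $h(Y(A'))$.

Since $|A'|=|A|\otimes_{|U_a\otimes S^{s-1}|}\F$, it remains to see that the Eilenberg--Moore map
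$$C^*(Y(A))\otimes_{C^*(BG)}\F\to C^*(Y(A'))$$
is an equivalence. It is the value at $M=h(Y(A'))$ of the natural map
$$\RHom_H(M,\F)\otimes_{\RHom_H(\F,\F)}\F\to M^{\vee},$$
defined for $H$-modules $M$ of finite type. This is an equivalence for $M=\F$. Both sides vanish in degrees $<q$ if $M$ has level $\geq q$. Modulo its part of level $\geq q$, any $M$ is a finite extension of shifts and twists of $\F$, because $\tilde h(G)$ has positive level. So the map is always an equivalence.
\end{proof}

For even spaces the construction can be made functorial.

\begin{thm}\label{tower}
For an even space $X$, there is a natural tower of connected isotropic spaces $\cdots\to Y^1(X)\to Y^0(X)=*$ under $LX$, with the following properties.

1) The map $h(LX)\to h(Y^q(X))$ is an isomorphism in levels $\leq q$.

2) For $t\leq q$, there is a natural equivalence $\Phi_tY^q(X)\simeq\Omega^{\infty}(\Lambda_t(\Ch^*X)[t])$, and the complex $\Lambda_t(\Ch^*X)[t]$ is connective.

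3) The fibre of $Y^q(X)\to Y^{q-1}(X)$ is a finite product of spaces $\Omega^sK_q$ with $s<q$, and the cofibre is $q$-effective.

4) If $\Ch^1(X)=0$, then each $Y^q(X)$ is simply connected and $2$-effective.
\end{thm}
\begin{proof}
Let $R=\Ch^*(X)$. Let $\G_q$ be the comonad which sends an algebra to the free algebra on its part of degrees $1,\dots,q$, and put $Y^q(X)=Y(\G_q^{\bullet+1}R)$. By Corollary \ref{free}, the augmentation gives a natural map $X\to Y^q(X)$, which factors through $LX$. No coherence question arises, as the mapping spaces are discrete.

Take $A^q$ as in Lemma \ref{cells}, with $c=1$, or with $c=2$ in case 4). Both $A^q$ and $\G_q^{\bullet+1}R$ are built from cells of degree $\leq q$, and map to $R$ by trivial fibrations in degrees $\leq q$. The usual lifting argument gives simplicial homotopy equivalences $A^q\to\G_q^{\bullet+1}R$ over $R$, each extending the previous one. So the towers $Y^q(X)$ and $Y(A^q)$ are equivalent.

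Now 1), 3) and 4) follow from Proposition \ref{conv}, the fibre in 3) being $Y(A^q\otimes_{A^{q-1}}\F)$. Part 2) follows from \eqref{phi} and the bound on the dimensions of cells, since maps to $H^*(S^t)$ only involve degrees $\leq t$.
\end{proof}

\section{Isotropic homotopy groups of spheres}

We can now combine the resolutions of Section 5 with the Whitehead theorem.

\begin{thm}\label{even}
Let $X$ be an even space which is simply connected and $2$-effective. Then, for all $t\geq0$ and $s\leq t$, there is a natural isomorphism
$$\pi^{iso}_{2t-s,t}(X)\cong E_2^{s,t}(\Ch^*(X)).$$
\end{thm}
\begin{proof}
By Theorem \ref{tower}, the map $LX\to Y^t(X)$ satisfies the hypotheses of Theorem \ref{wh}, and $Y^t(X)$ has the stated homotopy groups in weight $t$.
\end{proof}

To reach spheres of weight one we need the following observation.

\begin{lem}\label{pinf}
There is an equivalence $L\Pj^{\infty}\simeq K_1$.
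\end{lem}
\begin{proof}
By Theorem \ref{ops}, the infinite loop map $\Pj^{\infty}=Z_1\to K_1$ is surjective on $h$. Both sides have rank one in each level, so it is an isomorphism on $h$. The same then holds for $LBZ_1\to BK_1$, a map of simply connected $1$-effective isotropic spaces. By Proposition \ref{hur}.1 and Theorem \ref{known}.3, this map becomes an equivalence after applying $\Sigma^{\infty}_{S^1}$. So it is an equivalence by Morel's Hurewicz theorem \cite[Section 6.3]{Mo}. Now take loops and use Proposition \ref{loc}.
\end{proof}

For $i\geq0$, let $V_i$ be the reduced free simplicial $\F$-vector space on $S^i=\Delta[i]/\partial\Delta[i]$. For $b\geq1$ and $j\in\Z$, define square-zero algebras with trivial Steenrod operations by
$$R(b,j)=\F\oplus\Sigma^bV_{-j}\quad(j\leq0),\qquad R(b,j)=\F\oplus\Sigma^bV_j^{\vee}\quad(j\geq0).$$
The first is simplicial and the second is cosimplicial. For $j=0$ both are constant, equal to $H^*(S^b)$. The next theorem covers all simply connected motivic spheres of positive weight.

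\begin{thm}\label{all}
Let $b\geq1$ and $b+j\geq2$. Then, for all $t\geq0$ and $s\leq t$,
$$\pi^{iso}_{2t-s,t}(S^{2b+j,b})\cong E_2^{s,t}(R(b,j)).$$
\end{thm}
\begin{proof}
Fix $q\geq\max(t,b)$, and suppose first that $j\leq0$. Apply Lemma \ref{cells} to $R(b,j)$ with $c=b+j\geq2$. The algebra $A^b$ has a single cell, of type $(-j,b)$, so $Y(A^b)=\Omega^{-j}K_b$. The other cells have degree $>b$. By \eqref{phi}, the generator of $\pi_{2b+j,b}Y(A^b)$ lifts to a map
$$f:LS^{2b+j,b}\to Y(A^q).$$
This map is non-zero on $\tilde h$, because the adjoint generator $S^{2b,b}\to K_b$ is. By Proposition \ref{conv}, the space $Y(A^q)$ is simply connected and $2$-effective, and its reduced homology in levels $\leq q$ is $\one\{b\}[j]$. So Theorem \ref{wh} applies to $f$. The result follows from \eqref{phi}, since $\bigcup_qA^q$ is a cofibrant replacement of $R(b,j)$.

Now let $j\geq1$. The sphere is the realization of the simplicial space $X_m=(S^j)_m\wedge S^{2b,b}$. Its terms are even, $X_0$ is a point, and $\Ch^*(X_{\bullet})=R(b,j)$.

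We claim that each map $LX_m\to Y^q(X_m)$ has $2$-effective cofibre. For $b\geq2$ both spaces are $2$-effective. For $b=1$, Lemma \ref{pinf} identifies $LX_m\to Y^1(X_m)$ with the localization of $\bigvee\Pj^1\to\prod\Pj^{\infty}$, whose cofibre is $2$-effective. The claim then follows from Theorem \ref{tower}.3. The realizations are simply connected, since the terms are connected and the zeroth term is a point. So Theorem \ref{wh} gives
$$\Phi_t(LS^{2b+j,b})\simeq\Phi_t|Y^q(X_{\bullet})|.$$

By Theorem \ref{tower}.2, it remains to commute $\Phi_t$ with this realization. Call a simplicial connected pointed space $Y_{\bullet}$ \emph{good} if its realization in Nisnevich sheaves is $\Af^1$-local and $|\Phi_tY_{\bullet}|\to\Phi_t|Y_{\bullet}|$ is an equivalence. Strictly $\Af^1$-invariant sheaves are stable under kernels, cokernels and extensions, and $(-)_{-t}(k)$ is exact on them (see \cite{Mo}). So the spectral sequence $H_m(\upi_iY_{\bullet})\Rightarrow\upi_{m+i}|Y_{\bullet}|$ and \eqref{contr} show that $Y_{\bullet}$ is good when all $\upi_1Y_m$ are abelian. Realization preserves fibre sequences with termwise connected base, so an extension of good objects is good. By Theorem \ref{tower}.3 and induction on $q$, the object $Y^q(X_{\bullet})$ is good.
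\end{proof}

Weight zero behaves differently. Consider the presheaf which sends a connected smooth variety to a point if it is anisotropic, and to the topological sphere $S^a$ otherwise. It is birational and $\Af^1$-invariant, hence a motivic space, and its stalks show that it is $LS^{a,0}$. Thus $\pi^{iso}_{i,0}(S^{a,0})=\pi_i(S^a)$.

For the spheres $S^{2n,n}$ and $S^{2n+1,n+1}\simeq\Af^{n+1}\setminus0$, the answer takes a classical form. This is our main theorem.

\begin{thm}\label{main}
Let $k$ be a flexible field of characteristic zero. Then, for all $n,t\geq1$ and $s\leq t$,
$$\pi^{iso}_{2t-s,t}(S^{2n,n})\cong\Ext^s_{\U}(\Sigma^n\F,\Sigma^t\F),\qquad\pi^{iso}_{2t-s,t}(S^{2n+1,n+1})\cong\Ext^{s-1}_{\U}(\Sigma^n\F,\Sigma^{t-1}\F).$$
In weight $t=0$ the isotropic homotopy groups of these spheres vanish.
\end{thm}
\begin{proof}
Let $n\geq2$. The first isomorphism is the case $j=0$ of Theorem \ref{all}, since $E_2^{s,t}(H^*(S^n))$ is the stated $\Ext$-group (see \cite{BC} and \cite{BK}).

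For the second we argue as in \cite{Mi}. Suppose that a simplicial object $R$ of $\K$ is weakly equivalent, as a simplicial commutative algebra, to $\Sym(\Sigma^bV_i)$. Let $A\to R$ be a cofibrant replacement, and let $I$ be its simplicial module of indecomposables. Free unstable algebras are polynomial, so $A$ is also cofibrant as a commutative algebra. Hence $\pi_*I$ is $\Sigma^b\F$, placed in dimension $i$. The module of indecomposables of $U_a$ is $\Sigma F(a-1)$, so $\Sigma^{-1}I$ is a complex of projectives of $\U$. Since $\Hom_{\K}(A,H^*(S^t))=\Hom_{\U}(\Sigma^{-1}I,\Sigma^{t-1}\F)$, we get
\begin{equation}\label{aq}
E_2^{s,t}(R)\cong\Ext_{\U}^{s-i}(\Sigma^{b-1}\F,\Sigma^{t-1}\F).
\end{equation}
The homotopy of $\Sym(\Sigma^bV_1)$ is the exterior algebra $\mathrm{Tor}^{\F[x]}_*(\F,\F)$, so its projection to $R(b,-1)$ is a weak equivalence. Taking $b=n+1$, the second isomorphism follows from Theorem \ref{all} and \eqref{aq}.

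Let $n=1$. The module $\Sigma\F$ has the minimal resolution $\cdots\to F(2)\to F(1)$ given by $Sq^1$. So we must show that the isotropic homotopy groups are $\F$ in the bidegrees $(t+1,t)$, for $t\geq1$ in the case of $\Pj^1$ and for $t\geq2$ in the case of $S^{3,2}$, and vanish otherwise.

Since $S^{3,2}\simeq SL_2$, the bar filtration of $BSL_2$ has quotients $S^{4r,2r}$. So $BSL_2$ is even, simply connected and $2$-effective, and $\Ch^*(BSL_2)=\F[c_2]$. By Theorem \ref{even} and \eqref{aq}, its isotropic homotopy groups are $\F$ in the bidegrees $(t+2,t)$ with $t\geq2$, and vanish otherwise. By Proposition \ref{loc} we have $LS^{3,2}\simeq\Omega LBSL_2$, which settles $S^{3,2}$. The same proposition and Lemma \ref{pinf} turn $\Pj^1\to B\Gm\to BSL_2$ into a fibre sequence
$$L\Pj^1\to K_1\to LBSL_2.$$
The homotopy of $K_1$ is $\F$ in bidegree $(2,1)$, and this settles $\Pj^1$.
\end{proof}

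We end by passing to the limit, which recovers \eqref{tan} in characteristic zero.

\begin{cor}\label{stable}
For $n$ large with respect to $s$ and $t$, there are isomorphisms
$$\pi^{iso}_{2(n+t)-s,n+t}(S^{2n,n})\cong\pi_{2t-s,t}(\X)\cong\pi_{2t-s,t}(\X^{\wedge}_{\HZ/2})\cong\Ext^{s,t}_{\A}(\F,\F).$$
\end{cor}
\begin{proof}
The second group is the colimit over $n$ of the first. The transition maps are eventually bijective by Theorem \ref{known}.2. By Theorem \ref{main}, the first group is $\Ext^s_{\U}(\Sigma^n\F,\Sigma^{n+t}\F)$, which equals $\Ext^{s,t}_{\A}(\F,\F)$ for large $n$.

Since $\X$ is connective, its $\HZ/2$-nilpotent completion is its $(2,\eta)$-completion (see \cite{Ma}). The fibre of $\X\to\X^{\wedge}_{\eta}$ is the limit of the spectra $\Sigma^{m,m}\X$, and it has no homotopy groups by Theorem \ref{van}. Completing further at $2$ does not change the homotopy groups, which are finite $2$-groups.
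\end{proof}

\end{document}
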